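\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}

\title{Sheetwise stationarity via Caccioppoli's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Luchese's theorem \cite{Luc26b} that if a finite sum of $C^{1,\alpha}$ graphs, of any dimension and codimension, is stationary, then so is every summand.
The argument combines two Caccioppoli inequalities for the gradients of a pair of sheets.
It needs no frequency function, no blow-up, no theory of multiple-valued maps and no bound on the size of the touching set.
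The only regularity result quoted is the classical smoothness of single-valued $C^1$ solutions of the minimal surface system.
\end{abstract}

\paragraph{Introduction.}
Minter and Stanbury asked in \cite[Remark~1.6]{MS26} whether the sheets of a stationary sum of $C^{1,\alpha}$ graphs must be stationary one by one, and settled a special case in codimension one.
For two sheets, a positive answer follows from the singular set bound of Simon and Wickramasekera \cite{SW16}.
The general case was proved by Luchese \cite{Luc26b}.

The difficulty is to extend the minimal surface system across the set where all the sheets touch, which a priori could have positive measure.
There are two arguments for this in \cite{Luc26b}.
One quotes the branch set dimension bound of Krummel, Minter and Wickramasekera \cite{KMW26}, which involves a centre manifold.
The other uses the planar frequency theory of \cite{KMW26} to bound the Hessians of the sheets pointwise.
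Both depend on the Schauder theory for $Q$-valued maps developed in \cite{Luc26a}.

Here we replace these tools with a direct energy estimate.
Let $u$ and $v$ be two sheets of small slope, and put $G=Du-Dv$.
On $\{G\neq0\}$, the map $G$ solves an elliptic system with an error term of size $|G||D^2v|$, over which we have no useful pointwise control.
The main observation is that this term is exactly what Caccioppoli's inequality for $Dv$ controls, if a truncation of $|G|$ is used as the cutoff function.
As a result, the Dirichlet energy of $G$ on $\{|G|>4t\}$ is at most a small multiple of its energy on $\{|G|>t\}$, plus a constant.
If these energies were unbounded as $t\downarrow0$, they would therefore grow like a large power of $1/t$, which the H\"older continuity of $G$ forbids.
Once they are bounded, a cutoff argument removes the set $\{G=0\}$.

Several ingredients come from earlier work.
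The induction on the number of sheets, the removal of transverse intersections (Lemma~\ref{lem:level}) and the final use of the summed equation follow \cite{Luc26b}.
Truncating the gradient to obtain an $L^2$ bound for the Hessian is the method of \cite[Lemma~2.1]{SW16} for two-valued harmonic functions, where the error term above is absent.
Inserting the quantity to be estimated into a stability-type inequality is familiar from Schoen, Simon and Yau \cite{SSY75}, and iterating an inequality against a polynomial growth bound is a standard device.
Our key step, Proposition~\ref{prop:rado}, is a removability theorem of Rad\'o type for a pair of solutions.
For results of this type concerning one solution of a scalar equation, see \cite{Kra83,JL04}.

\paragraph{Main result.}
We write $B_1=B_1^n$ for the open unit ball of $\R^n$, and $\mathbf v(u)$ for the multiplicity-one varifold carried by the graph of a $C^1$ map $u$.

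\begin{theorem}[Luchese \cite{Luc26b}]\label{thm:main}
Let $n,k,Q\geq1$ and $\alpha\in(0,1)$.
Suppose that $u_1,\ldots,u_Q\in C^{1,\alpha}_{\mathrm{loc}}(B_1,\R^k)$ and that $\sum_{i=1}^Q\mathbf v(u_i)$ is stationary in $B_1\times\R^k$.
Then, for every $i$, the map $u_i$ is smooth and solves the minimal surface system in $B_1$, and $\mathbf v(u_i)$ is stationary.
\end{theorem}

For $P\in\R^{k\times n}$, let
\[
J(P):=\sqrt{\det(I_n+P^TP)},\qquad A(P):=D_PJ(P).
\]
We call a $C^1$ map $u$ \emph{minimal} on an open set $\Omega\subset\R^n$ if it solves the minimal surface system $\dv A(Du)=0$ in $\mathcal D'(\Omega)$.
This is a local property, and the equation may be tested with any Lipschitz map of compact support in $\Omega$.
We use two classical facts.

\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\sum_i\mathbf v(u_i)$ is stationary in $\Omega\times\R^k$, then $\sum_i\dv A(Du_i)=0$ in $\mathcal D'(\Omega)$.
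Indeed, for $\varphi\in C_c^1(\Omega,\R^k)$, the first variation along the field $(x,y)\mapsto(0,\varphi(x))$, cut off for large $|y|$, equals $\sum_i\int A(Du_i):D\varphi$.
\item If $u\in C^1(\Omega,\R^k)$ is minimal on $\Omega$, then $u$ is smooth (Morrey \cite[Chapter~6]{Mor66}; see also \cite[\S2]{LO77}).
Its graph then has zero mean curvature, so $\mathbf v(u)$ is stationary in $\Omega\times\R^k$.
\end{enumerate}

In particular, $u$ is minimal if and only if $\mathbf v(u)$ is stationary.
We need two removability results.
The first is standard and handles transverse intersections.

\begin{lemma}[Regular level sets]\label{lem:level}
Let $F\in C^0(\Omega,\R^{k\times n})$, and let $h\in C^1(\Omega)$ have nowhere vanishing gradient.
If $\dv F=0$ in $\{h\neq0\}$, then $\dv F=0$ in $\Omega$.
\end{lemma}

\begin{proof}
The claim is local, so we may assume that $h$ is one of the coordinates of a $C^1$ chart on $\Omega$.
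Fix $\varphi\in C_c^1(\Omega,\R^k)$.
Changing to this chart and integrating out the other coordinates, we find $m\in C_c^0(\R)$ such that
\[
\int_\Omega\psi(h)\,F:(\varphi\otimes Dh)\,dx=\int_\R\psi(s)\,m(s)\,ds
\qquad\text{for all }\psi\in C^0(\R).
\]
Let $\theta\in C^1(\R)$ vanish near $0$ and equal $1$ outside $[-1,1]$.
Testing with $\theta(h/\varepsilon)\varphi$ gives
\[
\int_\Omega\theta(h/\varepsilon)\,F:D\varphi\,dx=-\int_\R\theta'(s)\,m(\varepsilon s)\,ds.
\]
As $\varepsilon\downarrow0$, the right side tends to $-m(0)\int_\R\theta'=0$.
The left side tends to $\int_\Omega F:D\varphi$, since $\{h=0\}$ has measure zero.
\end{proof}

The second handles tangential contact.
It makes no stationarity assumption on the sum of the two graphs.

\begin{proposition}[Removability for a pair of sheets]\label{prop:rado}
There is $\delta=\delta(n,k,\alpha)\in(0,\frac12]$ with the following property.
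Let $u,v\in C^{1,\alpha}(\overline{B_1},\R^k)$ satisfy $|Du|,|Dv|\leq\delta$, and suppose that both are minimal on the open set
\[
U:=\{x\in B_1:Du(x)\neq Dv(x)\}.
\]
Then $\dv A(Du)=\dv A(Dv)$ in $\mathcal D'(B_1)$.
\end{proposition}

\begin{proof}
We may assume that $U\neq B_1$.
Set $G:=Du-Dv$, so that $|G|\leq2\delta\leq1$.
The constants $C$ and $C_0$ below depend only on $n$ and $k$.

Write $A(P)=P+R(P)$.
Since $J$ is smooth and $J(P)=1+\frac12|P|^2+O(|P|^4)$, both $|DR|$ and $|D^2R|$ are at most $C\delta$ on $\{|P|\leq\delta\}$.
By (b), $u$ and $v$ are smooth on $U$.
Differentiating the system $\sum_iD_i\bigl(D_iu^a+R_i^a(Du)\bigr)=0$ with respect to $x_j$ gives
\begin{equation}\label{eq:diff}
\int_U(D^2u+f_u):D\Psi=0,
\qquad (f_u)^a_{ji}:=D_j\bigl[R^a_i(Du)\bigr],
\end{equation}
for every Lipschitz map $\Psi=(\Psi^a_j)$ with compact support in $U$.
The same holds for $v$.
By the chain rule and the bounds on $R$,
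\begin{equation}\label{eq:errors}
|f_u|\leq C\delta|D^2u|,
\qquad
|f_u-f_v|\leq C\delta\bigl(|DG|+|G||D^2v|\bigr)
\qquad\text{on }U.
\end{equation}

\medskip
\noindent\emph{Step 1: Caccioppoli's inequality for each sheet.}
Let $\zeta$ be Lipschitz with compact support in $U$.
Taking $\Psi=\zeta^2Du$ in \eqref{eq:diff} and using $|Du|\leq\delta$, we get
\begin{align*}
\int_U\zeta^2|D^2u|^2
&\leq\int_U\Bigl(\zeta^2|f_u||D^2u|+2\delta|\zeta||D\zeta|\bigl(|D^2u|+|f_u|\bigr)\Bigr)\\
&\leq C\delta\int_U\bigl(\zeta^2|D^2u|^2+|D\zeta|^2\bigr).
\end{align*}
We require $C\delta\leq\frac12$.
Absorbing the first term, and arguing in the same way for $v$, we obtain
\begin{equation}\label{eq:cacc}
\int_U\zeta^2|D^2u|^2\leq\int_U|D\zeta|^2,
\qquad
\int_U\zeta^2|D^2v|^2\leq\int_U|D\zeta|^2.
\end{equation}

\medskip
\noindent\emph{Step 2: Caccioppoli's inequality for the difference.}
Fix $\eta\in C_c^1(B_1)$, and set
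\[
M:=\int_{B_1}|D\eta|^2,
\qquad
E(t):=\int_{\{|G|>t\}}\eta^2|DG|^2\quad(t>0).
\]
The set $\spt\eta\cap\{|G|\geq t\}$ is a compact subset of $U$.
Hence $E(t)$ is finite, and the test functions used in this step are admissible.

Let $G_t:=(1-2t/|G|)\,G$ on $\{|G|>2t\}$, and $G_t:=0$ elsewhere.
At a point $P$ with $|P|>2t$, the differential of the map $P\mapsto(1-2t/|P|)P$ is symmetric, with eigenvalues in $[1-2t/|P|,1]$.
Consequently, almost everywhere in $U$,
\[
|DG_t|\leq|DG|\,\mathbf 1_{\{|G|>2t\}},
\qquad
DG:DG_t\geq\tfrac12|DG|^2\,\mathbf 1_{\{|G|>4t\}}.
\]
Subtract the identities \eqref{eq:diff} for $u$ and $v$, and take $\Psi=\eta^2G_t$.
Writing $f:=f_u-f_v$ and using \eqref{eq:errors} and $|G_t|\leq2\delta$, we find
\begin{align*}
\tfrac12E(4t)
&\leq\int_{\{|G|>2t\}}\Bigl(\eta^2|f||DG|+4\delta|\eta||D\eta|\bigl(|DG|+|f|\bigr)\Bigr)\\
&\leq C\delta\int_{\{|G|>2t\}}\Bigl(\eta^2|DG|^2+\eta^2|G|^2|D^2v|^2+|D\eta|^2\Bigr).
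\end{align*}
To estimate the middle term, we apply \eqref{eq:cacc} with
\[
\zeta:=\eta\,(|G|-t)_+.
\]
We have $|\zeta|\geq\frac12|\eta||G|$ on $\{|G|>2t\}$, and $|D\zeta|\leq|\eta||DG|\mathbf 1_{\{|G|>t\}}+|D\eta|$ almost everywhere.
Thus
\[
\int_{\{|G|>2t\}}\eta^2|G|^2|D^2v|^2\leq4\int_U|D\zeta|^2\leq8\bigl(E(t)+M\bigr).
\]
Combining the last two estimates yields
\begin{equation}\label{eq:recursion}
E(4t)\leq C_0\delta\bigl(E(t)+M\bigr)\qquad\text{for all }t>0.
\end{equation}
We now fix $\delta$ so small that, in addition, $\kappa:=C_0\delta<4^{-2/\alpha}$.

\medskip
\noindent\emph{Step 3: Iteration.}
Let $d:=\operatorname{dist}(\cdot,B_1\setminus U)$.
Since $G$ is H\"older continuous and vanishes on $B_1\setminus U$, there is $L>0$ such that $|G|\leq Ld^\alpha$ in $B_1$.
Given $t>0$, put $r:=(t/L)^{1/\alpha}$.
The function $\zeta:=\eta\min\{1,(2d/r-1)_+\}$ is Lipschitz, has compact support in $U$, and equals $\eta$ on $\{|G|>t\}$.
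So \eqref{eq:cacc} gives
\begin{equation}\label{eq:growth}
E(t)\leq2\int_U\zeta^2\bigl(|D^2u|^2+|D^2v|^2\bigr)\leq4\int_U|D\zeta|^2\leq\Lambda\bigl(1+t^{-2/\alpha}\bigr),
\end{equation}
with $\Lambda$ independent of $t$.
Applying \eqref{eq:recursion} $N$ times, and noting that $\kappa<\frac12$, we obtain
\[
E(t)\leq\kappa^NE(4^{-N}t)+M\sum_{j=1}^N\kappa^j
\leq\Lambda\kappa^N\bigl(1+4^{2N/\alpha}t^{-2/\alpha}\bigr)+M.
\]
By the choice of $\kappa$, letting $N\to\infty$ gives $E(t)\leq M$.
Letting $t\downarrow0$, we conclude that
\begin{equation}\label{eq:energy}
\int_U\eta^2|DG|^2\leq\int_{B_1}|D\eta|^2
\qquad\text{for every }\eta\in C_c^1(B_1).
\end{equation}

\medskip
\noindent\emph{Step 4: Removing the set $\{G=0\}$.}
The field $F:=A(Du)-A(Dv)$ is divergence-free in $U$ and satisfies $|F|\leq C|G|$ in $B_1$.
Let $\varphi\in C_c^1(B_1,\R^k)$ and $\chi_t:=\min\{1,(|G|/t-1)_+\}$.
Then $\chi_t\varphi$ is Lipschitz with compact support in $U$, and $|D\chi_t|\leq t^{-1}|DG|\mathbf 1_{\{t<|G|<2t\}}$ almost everywhere.
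Testing with $\chi_t\varphi$ gives
\[
\Bigl|\int_{B_1}\chi_t\,F:D\varphi\Bigr|
=\Bigl|\int_{B_1}F:(\varphi\otimes D\chi_t)\Bigr|
\leq C\int_{\{0<|G|<2t\}}|\varphi||DG|.
\]
By \eqref{eq:energy}, $|\varphi||DG|$ is integrable on $U$, so the right side tends to zero as $t\downarrow0$.
Moreover, $\chi_tF\to F$ uniformly, because $|F|\leq C|G|$.
Hence $\int_{B_1}F:D\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (b), it suffices to show that every $u_i$ is minimal near every point of $B_1$.
For $Q=1$ this is (a).
Let $Q\geq2$, and suppose inductively that the theorem is true for fewer than $Q$ sheets, on $B_1$ and hence on any ball.
Set
\[
Z:=\{x\in B_1:u_1(x)=\cdots=u_Q(x)\},
\qquad
K:=\{x\in Z:Du_1(x)=\cdots=Du_Q(x)\}.
\]

\medskip
\noindent\emph{Step 1: Minimality outside $K$.}
If $x_0\notin Z$, divide the sheets into two nonempty groups according to whether or not $u_i(x_0)=u_1(x_0)$.
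Over a small ball about $x_0$, the graphs in one group are at positive distance from those in the other.
Each group is therefore stationary over this ball, and the inductive hypothesis applies to it.
So all the sheets are minimal on $B_1\setminus Z$.

If $x_0\in Z\setminus K$, some component $h$ of some difference $u_i-u_j$ has $Dh\neq0$ near $x_0$.
Since $Z\subset\{h=0\}$, Lemma~\ref{lem:level} with $F=A(Du_\ell)$ shows that each $u_\ell$ is minimal near $x_0$.
So all the sheets are minimal on $B_1\setminus K$.

\medskip
\noindent\emph{Step 2: Minimality near points of $K$.}
Let $x_0\in K$.
All the graphs pass through $Y:=(x_0,u_1(x_0))$ and have the same tangent plane there.
Apply a rigid motion taking $Y$ to the origin and this plane to $\R^n\times\{0\}$, followed by a large dilation.
By the inverse function theorem, the part of the $i$th sheet in $B_1^n\times B_1^k$ becomes the graph of a map $\tilde u_i\in C^{1,\alpha}(\overline{B_1},\R^k)$ with $\tilde u_i(0)=0$ and $|D\tilde u_i|\leq\delta$, where $\delta$ is as in Proposition~\ref{prop:rado}.
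The sum $\sum_i\mathbf v(\tilde u_i)$ is stationary in $B_1^n\times B_1^k$, and hence in $B_1\times\R^k$, since $|\tilde u_i|\leq\frac12$.

Step~1, applied to the maps $\tilde u_i$, shows that $\tilde u_i$ and $\tilde u_j$ are minimal on $\{D\tilde u_i\neq D\tilde u_j\}$ for all $i$ and $j$.
By Proposition~\ref{prop:rado}, the distributions
\[
\dv A(D\tilde u_1),\ \ldots,\ \dv A(D\tilde u_Q)
\]
are all equal on $B_1$.
By (a) their sum is zero, so each of them is zero.
Thus every $\mathbf v(\tilde u_i)$ is stationary, by (b).
Undoing the dilation and the rigid motion, we find that every $\mathbf v(u_i)$ is stationary near $Y$.
Hence every $u_i$ is minimal near $x_0$, which closes the induction.
\end{proof}

\paragraph{The role of the H\"older condition.}
The H\"older continuity of the gradients is used only to prove the growth bound \eqref{eq:growth}.
Some assumption beyond Lipschitz continuity is necessary, as the pair $u_\pm(x)=\pm|x_1|$ shows.
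Minter and Stanbury \cite[Remark~1.6]{MS26} expect the theorem to remain true for $C^1$ sheets.
The argument given here does not decide that case.

\begin{thebibliography}{KMW26}

\bibitem[JL04]{JL04}
P.~Juutinen and P.~Lindqvist,
\emph{A theorem of Rad\'o's type for the solutions of a quasi-linear equation},
Math. Res. Lett. \textbf{11} (2004), 31--34.

\bibitem[Kr\'a83]{Kra83}
J.~Kr\'al,
\emph{Some extension results concerning harmonic functions},
J. London Math. Soc. (2) \textbf{28} (1983), 62--70.

\bibitem[KMW26]{KMW26}
B.~Krummel, P.~Minter and N.~Wickramasekera,
\emph{A branch set stratification for stationary varifolds with epsilon-regularity},
preprint, 2026,
\href{https://arxiv.org/abs/2606.01511}{arXiv:2606.01511}.

\bibitem[LO77]{LO77}
H.~B.~Lawson, Jr. and R.~Osserman,
\emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system},
Acta Math. \textbf{139} (1977), 1--17.

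\bibitem[Luc26a]{Luc26a}
M.~Luchese,
\emph{Perturbative Schauder estimates for $Q$-valued quasilinear elliptic systems and a sharp dimension bound for branch sets of stationary graphs},
preprint, 2026,
\href{https://arxiv.org/abs/2609.12950}{arXiv:2609.12950}.

\bibitem[Luc26b]{Luc26b}
M.~Luchese,
\emph{Sheetwise stationarity for stationary unions of $C^{1,\alpha}$ graphs},
preprint, 2026,
\href{https://arxiv.org/abs/2611.26148}{arXiv:2611.26148}.

\bibitem[MS26]{MS26}
P.~Minter and S.~Stanbury,
\emph{Area minimising hypersurfaces mod $p$ do not admit immersed branch points},
preprint, 2026,
\href{https://arxiv.org/abs/2603.03100}{arXiv:2603.03100}.

\bibitem[Mor66]{Mor66}
C.~B.~Morrey, Jr.,
\emph{Multiple Integrals in the Calculus of Variations},
Grundlehren der mathematischen Wissenschaften, vol.~130,
Springer, New York, 1966.

\bibitem[SSY75]{SSY75}
R.~Schoen, L.~Simon and S.-T.~Yau,
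\emph{Curvature estimates for minimal hypersurfaces},
Acta Math. \textbf{134} (1975), 275--288.

\bibitem[SW16]{SW16}
L.~Simon and N.~Wickramasekera,
\emph{A frequency function and singular set bounds for branched minimal immersions},
Comm. Pure Appl. Math. \textbf{69} (2016), 1213--1258.

\end{thebibliography}
\end{document}
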